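\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.3in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tpiv}{T_{\mathrm{piv}}}
\DeclareMathOperator{\Var}{Var}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\title[Random tree recursions with many colours]{Random tree recursions with many colours: when does the tree determine the colouring?}
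\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tree automaton computes the colour of a vertex from the colours of its children. On a Galton--Watson tree, each fixed point of the resulting distributional recursion gives a random colouring, which may or may not be a function of the tree. Johnson, Podder, and Skerman decided when it is for automata with two colours, under a moment condition. We decide it for any finite number of colours, any child distribution, and randomized automata: the colouring is a function of the tree if and only if the set of pivotal vertices is almost surely finite. The criterion also holds conditionally on the tree. It cannot be replaced by a condition on the growth rate alone, as a critical example with nine colours shows. We also remove the irreducibility hypothesis from Warren's theorem on critical recursions. The proofs combine the equality case of the Efron--Stein inequality with the congruences of the automaton.
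\end{abstract}

\maketitle

\section{Introduction}

Suppose we wish to colour a Galton--Watson tree with $0$ and $1$ so that a vertex has colour $1$ exactly when at least two of its children do. If the child distribution is Poisson with mean $\lambda$, and siblings independently have colour $1$ with probability $x$, then consistency between generations demands
\[
  x=1-e^{-\lambda x}(1+\lambda x).
\]
For large $\lambda$ there are three solutions. The smallest belongs to the constant colouring $0$, and the largest to the colouring that marks the roots of infinite binary subtrees \cite{Dekking}. The middle solution also belongs to a random colouring, but Johnson, Podder, and Skerman \cite{JPS} proved that this colouring cannot be computed from the tree. Their method covers every rule with two colours. Call a vertex \emph{pivotal} if changing its colour would change the colour of the root. Under a moment condition, they showed that the colouring is a function of the tree if and only if the branching process of pivotal vertices is subcritical or critical.

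With more colours, something new happens. Give each vertex two, three, or four children with equal probability. Call a vertex \emph{solitary} if none of its siblings has the same number of children as it does, and \emph{alive} if it starts an infinite line of solitary descendants. A living vertex has at least one living solitary child, and we choose the one with the fewest children. Now give each living vertex a sign, subject to the rule that it copies the sign of its chosen child. This is a recursion with nine colours. If the signs are symmetric, the tree says nothing about them. Yet each sign travels along a single path, and we will see that the process of pivotal vertices is critical. So the two-colour criterion does not give the answer to the following question.

\begin{question}\label{q:main}
For a recursion with finitely many colours, which fixed points give colourings that are functions of the tree?
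\end{question}

This is the first open problem of \cite[Section~6]{JPS}, where the extension to randomized rules is also proposed. We answer it completely, for both deterministic and randomized rules.

\subsection{Summary of main result}
The pivotal vertices form a subtree, the \emph{pivot tree}. We prove that the colouring is a function of the tree if and only if the pivot tree is almost surely finite. No moment, symmetry, or irreducibility condition is needed. This can be tested by computing the growth rate $\rho$ of an explicit matrix and, when $\rho=1$, checking a combinatorial condition on the rules. When the colouring is not a function of the tree, we identify the trees on which it is ambiguous and the colours that are possible on each.

\subsection{Tree automata}
Let $\Sigma$ be a finite set of colours. An \emph{automaton} consists of a probability measure $\mu$ on a countable set of \emph{labels}, each of positive mass, and for each label $r$ an arity $k(r)\in\{0,1,2,\ldots\}$ and a \emph{rule} $A_r\colon\Sigma^{k(r)}\to\Sigma$. Let $T$ be the Galton--Watson tree in which each vertex independently draws a label $r$ from $\mu$ and has $k(r)$ ordered children. The labels are part of $T$. We write $A_v$ for the rule at $v$, $R$ for the root, $L_n$ for level $n$, and $T(v)$ for the subtree rooted at $v$. By $T|_n$ we mean the tree down to level $n$ with its labels on levels $0,\ldots,n-1$. For a vector of colours $x$, let $x^{i\to d}$ be $x$ with its $i$th coordinate replaced by $d$.

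The setting of \cite{JPS}, which we call the \emph{deterministic case}, is the one in which the label of a vertex is its number of children, the rules are symmetric, and $\mu$ is not supported on $\{0,1\}$. Our definition also covers rules driven by arbitrary independent noise. Indeed, there are only countably many possible rules, and the noise affects the colours only through the rule it selects.

\subsection{Fixed points and the random state tree}
A distribution $\nu$ on $\Sigma$ is a \emph{fixed point} if $A_r(X_1,\ldots,X_{k(r)})\sim\nu$ when $r\sim\mu$ and $X_1,X_2,\ldots\sim\nu$ are independent. The rules preserve the support of a fixed point, so we may and do assume that $\nu(\sigma)>0$ for all $\sigma\in\Sigma$.

The \emph{random state tree} $(T,\omega)$ is $T$ with a random colouring $\omega$ that obeys the rule at every vertex and whose colours on $L_n$, given $T|_n$, are i.i.d.\ with law $\nu$, for every $n$. It exists and is unique in law by Kolmogorov's extension theorem \cite[Lemma~6]{AB}. We call $\nu$ \emph{interpretable} if $\omega(R)$ is almost surely equal to a measurable function of $T$, and \emph{rogue} otherwise. In the deterministic case this agrees with the definition in \cite{JPS}, by Proposition~2.2 there. In the language of \cite{AB}, interpretable means \emph{endogenous}.

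\subsection{The pivot tree and the pair matrix}
To \emph{switch} a vertex $v$ to $d$ is to give it colour $d$ and recompute the colours of its ancestors. Let $u_v(d)$ be the resulting colour of the root. The vertex $v$ is \emph{pivotal} if $u_v$ is not constant. The parent of a pivotal vertex is pivotal, so the pivotal vertices form the \emph{pivot tree} $\Tpiv$. (In \cite{JPS} this is the pivot tree with maximal target set.)

A \emph{switching ray from $a$ to $b$} is an infinite path $R=v_0,v_1,\ldots$ with colours $b_n\neq\omega(v_n)$ such that $\omega(R)=a$, $b_0=b$, and switching $v_{n+1}$ to $b_{n+1}$ gives $v_n$ the colour $b_n$, for every $n$.

A \emph{pair} will always mean an ordered pair of distinct colours. The \emph{pair matrix} has entries
\begin{equation}\label{eq:m}
  m\bigl((a,b),(c,d)\bigr)=\sum_r\mu(r)\sum_{i=1}^{k(r)}\;\sum_{x\colon x_i=c}
  \1\bigl\{A_r(x)=a,\ A_r(x^{i\to d})=b\bigr\}\prod_{j\ne i}\nu(x_j).
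\end{equation}
These may be infinite, and we use the convention $0\cdot\infty=0$. Define
\[
  \rho=\sup\bigl\{m^n(p,p)^{1/n}\colon n\geq1,\ p\text{ a pair}\bigr\}\in[0,\infty].
\]
When $m$ is finite, $\rho$ is its spectral radius. The cases $\rho<1$, $\rho=1$, and $\rho>1$ are then the subcritical, critical, and supercritical cases of \cite{JPS} (see Section~\ref{sec:classes}).

Finally, a \emph{type} $(a;B)$ consists of a colour $a$ and a nonempty set $B\subseteq\Sigma\setminus\{a\}$. A nonempty family $\Cc$ of types is \emph{immortal} if, whenever $(a;B)\in\Cc$ and $A_r(x)=a$, there is a coordinate $i$ with
\[
  \bigl(x_i;\,\{d\colon A_r(x^{i\to d})\in B\}\bigr)\in\Cc .
\]
This notion depends only on the rules, not on $\mu$ or $\nu$. An immortal family exists if and only if some types remain after repeatedly deleting those that violate the condition.

\subsection{The main result}

\begin{thm}\label{thm:main}
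For any automaton on a finite set of colours and any fixed point $\nu$ with full support, the following are equivalent:
\begin{enumerate}[(i)]
\item $\nu$ is interpretable;
\item $\Tpiv$ is almost surely finite;
\item $\rho\le1$ and there is no immortal family of types;
\item $\rho\le1$ and there is no nonzero $f\colon\Sigma\to\RR$ with $\E[f(\omega(R))\mid T]=0$ a.s.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:rho}
The fixed point is interpretable if $\rho<1$ and rogue if $\rho>1$. In the deterministic case with two colours, it is interpretable if and only if $\rho\le1$, for every child distribution. In the deterministic case with nine colours, it can be rogue with $\rho=1$.
\end{cor}

The criterion also holds one tree at a time. Let $S_R$ be the support of the conditional law of $\omega(R)$ given $T$. Let $G(T)$ be the graph on $\Sigma$ in which $a$ and $b$ are adjacent if, given $T$, there is positive probability of a switching ray from $a$ to $b$ or from $b$ to $a$.

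\begin{thm}\label{thm:quenched}
Almost surely, $S_R$ is a connected component of $G(T)$ and contains every edge of $G(T)$. Consequently, for every $U\subseteq\Sigma$, almost surely
\[
  \P[\omega(R)\in U\mid T]\in\{0,1\}
  \iff
  \P\bigl[\1_U\circ u_v\text{ is nonconstant for infinitely many }v\bigm| T\bigr]=0.
\]
\end{thm}

\subsection{Connections to other work}
Two earlier results are closest to ours. The first is that of Johnson, Podder, and Skerman in the deterministic case. They prove that interpretability is equivalent to $\rho\le1$ when there are two colours and the child distribution has finite logarithmic moment \cite[Theorem~1.7]{JPS}. For more colours they prove that a subcritical pivot tree suffices, as does an almost surely finite one with bounded expected level sizes \cite[Theorem~1.8 and Remark~3.6]{JPS}. The pivot tree and the types $(a;B)$ come from their paper. So does the idea of switching along a path and comparing probabilities, which ends the proof of Proposition~\ref{prop:infinite}.

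The second is due to Warren \cite[Theorem~1]{Warren}, for symmetric randomized rules on the binary tree. There $m$ is twice the transpose of his off-diagonal two-point kernel. He proves endogeny for $\rho<1$ and its failure for $\rho>1$. For $\rho=1$ he proves endogeny assuming both that $m$ is irreducible and that no function $f$ as in (iv) exists. Jacka and Sheehan \cite[Section~4]{JS} state the extension to regular trees of any finite degree. Thus the noncritical cases of Theorem~\ref{thm:main} are known for regular trees, and its main content is the critical case and the absence of moment conditions. Warren suggested that irreducibility is inessential, and the equivalence of (i) and (iv) confirms this. He also asked, in discussing the critical case, whether a function $f$ as in (iv) can exist for a symmetric rule. Example~\ref{ex:nine} shows that it can. Section~\ref{sec:finite} builds on his proofs: it starts from a conditional form of his subcritical variance bound, and its last step adapts his critical argument.

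For general state spaces, endogeny is equivalent to uniqueness for a nonlinear recursion on couplings \cite{AB,MSS}, which we use in Proposition~\ref{prop:super}. Immortal families play the role of the final classes in Sevast'yanov's extinction theorem (see \cite[Chapter~II, Theorem~10.1]{Harris}). Minimal congruences and polynomials of minimal range are basic tools of the tame congruence theory of Hobby and McKenzie \cite{HM}. We borrow these tools, but need no theorem from that theory.

\subsection{Outline}
The pair matrix may be reducible, and its powers may be unbounded even when $\rho=1$. In Section~\ref{sec:found} we show that this cannot happen to the growth of pairs within a minimal congruence. Section~\ref{sec:finite} uses this to prove that (ii) and (iv) each imply interpretability. Section~\ref{sec:infinite} proves that an infinite pivot tree rules it out, and completes the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:apps} we deduce Theorem~\ref{thm:quenched} and give examples, including two showing that both directions of the criterion fail for countably many colours. Section~\ref{sec:open} lists some open questions.

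\section{Foundational properties}\label{sec:found}

\subsection{The random state tree}
Given $T|_n$, the coloured subtrees rooted in $L_n$ are independent copies of $(T,\omega)$. This has two consequences that we use throughout.

First, let $\Ff_n$ be generated by $T|_n$ and the colours on $L_n$. Given $\Ff_n$, these subtrees are independent, and each is distributed as $(T,\omega)$ conditioned on its root colour.

Second, given $T$, the colourings of these subtrees are independent, and the conditional law $\pi_v$ of $\omega(v)$ depends only on $T(v)$. Let $S_v$ be the support of $\pi_v$. If $v$ has children $v_1,\ldots,v_k$, then almost surely
\begin{equation}\label{eq:supports}
  \omega(v)\in S_v=A_v(S_{v_1}\times\cdots\times S_{v_k}).
\end{equation}
Put $Q(a,b)=\E[\pi_R(a)\pi_R(b)]$. Then $\nu$ is interpretable if and only if $Q$ vanishes on all pairs.

\subsection{Circuits and classes}\label{sec:classes}
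A \emph{circuit} is a finite ordered tree in which each vertex either has a label $r$ and $k(r)$ children, or is an unlabelled leaf called an \emph{input}. It computes a colour $F(x)$ at its root from the colours $x$ of its inputs. A single input counts as a circuit. We write $F_n$ for the map computed by $T|_n$. With positive probability, the top of $(T,\omega)$ is any prescribed circuit with any prescribed input colours.

Fixing the colours of all but one input of a circuit gives a \emph{unary polynomial}, and fixing all but two gives a \emph{binary polynomial}. For example, $u_v$ is a unary polynomial. Unary polynomials are closed under composition.

\begin{lemma}\label{lem:powers}
For pairs $(a,b)$ and $(c,d)$,
\[
  m^n\bigl((a,b),(c,d)\bigr)=\E\,\#\{v\in L_n\colon u_v(c)=a,\ u_v(d)=b\}.
\]
Adding the requirement $\omega(v)=c$ multiplies this expectation by $\nu(c)$.
\end{lemma}
\begin{proof}
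Given $T|_n$, the map $u_v$ for $v\in L_n$ is independent of the coloured subtree at $v$. This proves the second claim. If $v'$ is a child of $v$, then $u_{v'}=u_v\circ g$, where $g$ is $A_v$ with its other arguments fixed at the colours of the siblings of $v'$. If $u_{v'}$ separates $c$ from $d$, so does $g$. Summing over the pair $(g(c),g(d))$ and using \eqref{eq:m} gives the first claim by induction.
\end{proof}

In particular, the sum of the entries of $m^n$ is within constant factors of $\E\abs{\Tpiv\cap L_n}$. When $m$ is finite, $\rho$ is therefore the exponential growth rate of this expectation. That rate is the spectral radius of the mean matrix used in \cite{JPS}, taken over the types that occur.

Say that the pair $p=(a,b)$ is \emph{accessible} from $q=(c,d)$ if some unary polynomial maps $c$ to $a$ and $d$ to $b$. Equivalently, $m^n(p,q)>0$ for some $n\ge0$. Mutual accessibility divides the pairs into \emph{classes}. A class is \emph{closed} if no pair outside it is accessible from it. Reversing all pairs of a class gives a class.

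For a class $C$, let $m_C$ be the restriction of $m$ to $C\times C$. Its powers are the restrictions of the powers of $m$. Define $\rho(C)$ as we defined $\rho$, using only $p\in C$. If $\rho(C)<\infty$, then $m_C$ is finite, since each positive entry lies on a cycle. By the Perron--Frobenius theorem, $m_C$ then has strictly positive left and right eigenvectors with eigenvalue $\rho(C)$. Hence every column sum of $m_C^n$ lies between two positive constant multiples of $\rho(C)^n$.

A \emph{$C$-ray} is a switching ray whose pairs $(\omega(v_n),b_n)$ all lie in $C$.

\begin{lemma}\label{lem:rays}\leavevmode
\begin{enumerate}[(a)]
\item For $b\ne\omega(R)$, there is a switching ray from $\omega(R)$ to $b$ if and only if every level contains a vertex $v$ with $b\in u_v(\Sigma)$. Thus $\Tpiv$ is infinite if and only if there is a switching ray.
\item If $\Tpiv$ is infinite with positive probability, then for some class $C$ there is a $C$-ray with positive probability. Any such class has $\rho(C)\geq1$.
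\item If $\rho>1$, then $\Tpiv$ is infinite with positive probability.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is K\"onig's lemma for the locally finite tree of all $(v,d)$ with $u_v(d)=b$.

For (b), each pair along a ray is accessible from the next, so the pairs eventually stay in one class $C$. A tail of the ray is then a $C$-ray in some subtree. There are countably many possible subtrees, each a copy of $(T,\omega)$, so $C$-rays have positive probability for some $C$. By Lemma~\ref{lem:powers}, the probability of a $C$-ray is at most the sum of the entries of $m_C^n$ for every $n$. This forces $\rho(C)\ge1$.

For (c), choose $n$ and $p=(a,b)$ with $m^n(p,p)>1$. Given $\omega(R)=a$, the expected number of $v\in L_n$ with $\omega(v)=a$ and $u_v(b)=b$ is $m^n(p,p)$. Repeating this selection in the subtree of each selected vertex gives a single-type Galton--Watson process of pivotal vertices. Its mean exceeds $1$, so it survives with positive probability.
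\end{proof}

\subsection{Quotients}
A \emph{congruence} is an equivalence relation $\theta$ on $\Sigma$ preserved by all unary polynomials. We call its equivalence classes \emph{blocks}, and write $\theta^\circ$ for the set of pairs it contains. By changing one argument at a time, we see that the block of $A_r(x)$ depends only on the blocks of the $x_i$. So the blocks are the colours of a \emph{quotient automaton} with the same labels, whose random state tree is the image of $(T,\omega)$.

If $\nu$ is interpretable, so is its image in any quotient. A vertex that is pivotal for a quotient is pivotal for $(T,\omega)$.

\begin{lemma}\label{lem:quotient}
If $\rho\le1$, then the same is true of every quotient.
\end{lemma}
\begin{proof}
Let $\bar m$ be the pair matrix of the quotient, and let $\bar q$ be one of its pairs. Among the finitely many pairs lying over $\bar q$, choose $q$ so that all those accessible from $q$ belong to the class $C$ of $q$. By Lemma~\ref{lem:powers},
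\[
  \bar m^n(\bar q,\bar q)=\sum_{p\text{ over }\bar q}m^n(p,q)\le\sum_{p\in C}m^n(p,q),
\]
which is bounded in $n$. Since $\bar m^{nk}(\bar q,\bar q)\geq\bar m^n(\bar q,\bar q)^k$, we get $\bar m^n(\bar q,\bar q)\le1$ for all $n$.
\end{proof}

\subsection{Regularity within a minimal congruence}
A congruence is \emph{minimal} if it is minimal among the congruences other than equality. One exists whenever $\abs\Sigma\ge2$, possibly with a single block. Let $\theta$ be minimal, and let $\Gamma\subseteq\theta^\circ$ be a nonempty set containing every pair accessible from its members. The equivalence relation generated by $\Gamma$ is a congruence, so it equals $\theta$. That is,
\begin{equation}\label{eq:chain}
  \text{any two colours in a block are joined by a chain of pairs from $\Gamma$ and their reversals.}
\end{equation}
This allows a single class to control all of $\theta^\circ$. Define
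\[
  D_n(c,d)=\E\,\#\{v\in L_n\colon u_v(c)\ne u_v(d)\},
\]
so that $D_n(q)=\sum_pm^n(p,q)$ for every pair $q$.

\begin{lemma}\label{lem:harmonic}
Suppose that $\rho\le1$ and that $\theta$ is a minimal congruence. Then one of the following holds:
\begin{enumerate}[(a)]
\item $D_n(q)\to0$ for all $q\in\theta^\circ$;
\item there is a map $\varphi\colon\Sigma\to\RR^{\abs\Sigma}$, injective on each block, such that $\delta(a,b)=\abs{\varphi(a)-\varphi(b)}^2$ satisfies
\begin{equation}\label{eq:harmonic}
  \sum_{p\in\theta^\circ}\delta(p)\,m(p,q)=\delta(q)\qquad\text{for all }q\in\theta^\circ.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Every pair accessible from $\theta^\circ$ lies in $\theta^\circ$, so $\theta^\circ$ contains a closed class $C$. For $q\in C$, the number $D_n(q)$ is a column sum of $m_C^n$. Now $D_n$ is symmetric and satisfies the triangle inequality. By \eqref{eq:chain} with $\Gamma=C$, we have $D_n=O(\rho(C)^n)$ on all of $\theta^\circ$. If $\rho(C)<1$, this gives (a).

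Suppose $\rho(C)=1$. Then $D_n$ is bounded on $\theta^\circ$ and bounded away from zero on $C$. In particular, the columns of $m$ indexed by $\theta^\circ$ are finite. Choose a base colour in each block, and let $c_*$ be the base colour in the block of $c$. The random vector
\[
  \psi_n(c)=2^{-1/2}\bigl(\1\{u_v(c)=\sigma\}-\1\{u_v(c_*)=\sigma\}\bigr)_{v\in L_n,\,\sigma\in\Sigma}
\]
lies in the Hilbert space of square-integrable $\ell^2$-valued random variables. We have $\|\psi_n(c)-\psi_n(d)\|^2=D_n(c,d)$ on $\theta^\circ$. The vectors $N^{-1/2}(\psi_0(c),\ldots,\psi_{N-1}(c))$ for $c\in\Sigma$ span a space of dimension at most $\abs\Sigma$. Embedding it isometrically in $\RR^{\abs\Sigma}$, we obtain uniformly bounded maps $\varphi_N$ with
\[
  \abs{\varphi_N(c)-\varphi_N(d)}^2=\frac1N\sum_{n<N}D_n(c,d)\qquad\text{for }(c,d)\in\theta^\circ.
\]
Let $\varphi$ be a subsequential limit. Since $D_{n+1}(q)=\sum_{p\in\theta^\circ}D_n(p)m(p,q)$ and $(D_N-D_0)/N\to0$ on $\theta^\circ$, equation \eqref{eq:harmonic} holds.

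By \eqref{eq:harmonic}, if $\delta(q)=0$ for some $q\in\theta^\circ$, then $\delta$ vanishes on every pair accessible from $q$. So $\{(c,d)\in\theta\colon\varphi(c)=\varphi(d)\}$ is a congruence. It is smaller than $\theta$ because $\delta>0$ on $C$, and hence it is equality.
\end{proof}

\section{Finite pivot trees}\label{sec:finite}

The following proposition gives the existence half of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:finite}
Suppose that $\rho\le1$ and that $\nu$ is rogue. Then
\begin{enumerate}[(a)]
\item $\Tpiv$ is infinite with positive probability;
\item there is a nonzero $f\colon\Sigma\to\RR$ with $\E[f(\omega(R))\mid T]=0$ a.s.
\end{enumerate}
\end{prop}

We use the Efron--Stein inequality \cite{ES} in the following form. Let $X=(X_1,\ldots,X_N)$ have independent coordinates with finite supports, and let $X^{(i)}$ be $X$ with coordinate $i$ independently resampled. For $g$ taking values in a Euclidean space,
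\begin{equation}\label{eq:ES}
  \E\abs{g(X)-\E g(X)}^2\le\frac12\sum_i\E\abs{g(X)-g(X^{(i)})}^2 .
\end{equation}
Equality holds only if $g$ is \emph{additive} on the product of the supports, meaning that it is a sum of functions of at most one coordinate each. Indeed, in the orthogonal decomposition $g=\sum_Jg_J$ over sets of coordinates \cite[Section~8.3]{OD}, the two sides are $\sum_{J\ne\varnothing}\|g_J\|^2$ and $\sum_J\abs J\,\|g_J\|^2$.

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Both conclusions pass from a quotient to the original automaton. By Lemma~\ref{lem:quotient}, we may therefore replace the automaton by a rogue quotient with as few colours as possible. Let $\theta$ be a minimal congruence. The quotient by $\theta$ is interpretable, so the block of $\omega(v)$ is almost surely a function of $T(v)$. Hence each $S_v$ lies in one block, and the set $\Gamma$ of pairs with $Q>0$ is a nonempty subset of $\theta^\circ$.

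Let $\varphi$ be any map from $\Sigma$ to a Euclidean space, and put $\delta(a,b)=\abs{\varphi(a)-\varphi(b)}^2$. Apply \eqref{eq:ES} conditionally on $T$ to the function $\varphi\circ F_n$ of the colours on $L_n$. Given $T|_n$, the colour of $v\in L_n$ and its resampled value have joint law $Q$ and are independent of $u_v$. Taking expectations and using Lemma~\ref{lem:powers}, we get
\begin{equation}\label{eq:ESmean}
  \sum_{p\in\theta^\circ}\delta(p)Q(p)\le\sum_{p,q\in\theta^\circ}\delta(p)\,m^n(p,q)\,Q(q).
\end{equation}
If case (a) of Lemma~\ref{lem:harmonic} held, we could choose $\varphi$ with $\delta=1$ on all pairs. The right side would tend to $0$, contradicting $\Gamma\neq\varnothing$. So case (b) holds, and we take $\varphi$ from there. By \eqref{eq:harmonic}, the two sides of \eqref{eq:ESmean} are now equal and finite. The conditional inequality is thus almost surely an equality, and so for every $n$,
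\begin{equation}\label{eq:additive}
  \varphi\circ F_n\text{ is almost surely additive on }\prod_{v\in L_n}S_v .
\end{equation}

\emph{Proof of (a).} With positive probability $\abs{S_R}\geq2$. By \eqref{eq:supports}, the image of $\prod_vS_v$ under $F_n$ is $S_R$, on which $\varphi$ is injective. On this event, then, one of the summands in \eqref{eq:additive} is nonconstant. The corresponding vertex is pivotal whatever colours the other vertices take in their supports. Thus $\Tpiv$ reaches every level.

\emph{Proof of (b).} We first extend \eqref{eq:additive} from supports to blocks. Let $\Ss$ be the family of values that $S_R$ takes with positive probability. Every colour lies in a member of $\Ss$, and a pair is in $\Gamma$ exactly when both of its colours lie in one member. Fix a possible value of $T|_n$. Every assignment of members of $\Ss$ to the sets $S_v$, $v\in L_n$, has positive conditional probability. Hence the mixed second difference of $\varphi\circ F_n$ in two coordinates vanishes whenever each moves across a pair of $\Gamma$, whatever the other coordinates are. By \eqref{eq:supports}, $\Gamma$ contains every pair accessible from its members. Summing along the chains given by \eqref{eq:chain}, we find that the mixed differences vanish for all moves within blocks. So $\varphi\circ F_n$ is additive on every product of blocks.

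Suppose that (b) fails. As $\Sigma$ is finite, there is then $\varepsilon>0$ such that
\begin{equation}\label{eq:gap}
  \E\bigl|\E[f(\omega(R))\mid T]\bigr|^2\geq\varepsilon\,\E\abs{f(\omega(R))}^2
\end{equation}
for all real-valued $f$, and hence for all vector-valued $f$. If $f$ vanishes outside one block, then \eqref{eq:gap} also holds conditionally on $\omega(R)$ lying in that block, because this event is determined by $T$.

Let $W=\varphi(\omega(R))$, and let $\Gg_n$ be generated by $T|_n$ and the blocks of the colours on $L_n$. By additivity,
\[
  W-\E[W\mid\Gg_n]=\sum_{v\in L_n}f_v(\omega(v)),
\]
where the functions $f_v$ are $\Gg_n$-measurable, $f_v$ vanishes outside the block of $\omega(v)$, and each summand is centred given $\Gg_n$. Up to null sets, $\sigma(T|_n)\subseteq\Gg_n\subseteq\sigma(T)$. Given $\Gg_n$, the coloured subtrees at level $n$ are independent, each conditioned only on the block of its root. Applying \eqref{eq:gap} to each summand gives
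\[
  \E\bigl|\E[W\mid T]-\E[W\mid\Gg_n]\bigr|^2
  \geq\varepsilon\,\E\bigl|W-\E[W\mid\Gg_n]\bigr|^2
  \geq\varepsilon\,\E\bigl|W-\E[W\mid T]\bigr|^2 .
\]
The right side is a positive constant, since $\nu$ is rogue and $\varphi$ is injective on blocks. The left side is at most $\E\abs{\E[W\mid T]-\E[W\mid T|_n]}^2$, which tends to $0$. This contradiction proves (b).
\end{proof}

\section{Infinite pivot trees}\label{sec:infinite}

We now show that $\nu$ is rogue if $\Tpiv$ is infinite with positive probability. The supercritical case is short. At criticality, we want to compare the probability of a ray from $a$ to $b$ with the probability of root colour $b$, by performing a switch on the ray. The danger is that many colourings could be switched to the same one, and most of the section goes into excluding this.

\subsection{The supercritical case}

\begin{prop}\label{prop:super}
If $\rho>1$, then $\nu$ is rogue.
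\end{prop}
\begin{proof}
Let $Q_n$ be the joint law of the two root colours obtained from two independent i.i.d.-$\nu$ colourings of level $n$ of the same tree. Thus
\[
  Q_n(a,b)=\E\bigl[\P[\omega(R)=a\mid T|_n]\;\P[\omega(R)=b\mid T|_n]\bigr],
\]
so that $Q_n\to Q$ and $Q_n(\sigma,\sigma)\geq\nu(\sigma)^2$. Also, $Q_{n+1}$ is the law of $(A_r(X),A_r(Y))$, where $r\sim\mu$ and the $(X_i,Y_i)$ are i.i.d.\ with law $Q_n$. Keeping only the outcomes in which $X$ and $Y$ differ in exactly one coordinate, we get
\begin{equation}\label{eq:Qn}
  Q_{n+1}(p)\geq\sum_qm_n(p,q)\,Q_n(q)
\end{equation}
for every pair $p$. Here $m_n$ is defined by \eqref{eq:m} with $Q_n(x_j,x_j)$ in place of $\nu(x_j)$.

Choose a class $C$ with $\rho(C)>1$. Each row of $m_C$ has a positive entry, $m_n$ is positive wherever $m$ is, and $Q_0>0$. By induction, $Q_n>0$ on $C$. Choose a finite matrix $m'$ on $C$ with spectral radius $\rho'>1$ that is positive exactly where $m_C$ is, and strictly smaller there. This is possible because $m^n(p,p)>1$ for some $n$ and some $p\in C$.

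If $\nu$ were interpretable, we would have $Q_n(\sigma,\sigma)\to\nu(\sigma)$. By Fatou's lemma, $m_n\geq m'$ on $C\times C$ for all large $n$. Let $g$ be a positive left Perron eigenvector of $m'$. By \eqref{eq:Qn}, the positive quantity $\sum_{p\in C}g(p)Q_n(p)$ would eventually grow by a factor of at least $\rho'$ at each step. But it is bounded.
\end{proof}

\subsection{The critical case}
We first show that a ray in a critical class imposes a rigid condition on all circuits.

\begin{lemma}\label{lem:one}
Let $C$ be a class with $\rho(C)\le1$, and suppose that there is a $C$-ray with positive probability. Then there are a colour $\alpha$ and a unary polynomial $w$ with the following property. For every circuit $F$ and every $x$ with $F(x)=\alpha$, exactly one input $i$ admits a colour $d$ such that
\[
  (x_i,d)\in C\qquad\text{and}\qquad\bigl(w(\alpha),\,w(F(x^{i\to d}))\bigr)\in C .
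\]
Moreover, there is an immortal family of types.
\end{lemma}
\begin{proof}
Let $B_v$ be the set of colours $d$ with $(\omega(v),d)\in C$ and $(\omega(R),u_v(d))\in C$, and let $T_C=\{v\colon B_v\ne\varnothing\}$. A pair that is accessible from $C$, and from which $C$ is accessible, lies in $C$. So for a descendant $v'$ of $v$, we have $d\in B_{v'}$ if and only if $(\omega(v'),d)\in C$ and switching $v'$ to $d$ gives $v$ a colour in $B_v$. Hence $T_C$ is a subtree, possibly empty. Given $\Ff_n$, the parts of $T_C$ below its level-$n$ vertices are independent, with laws depending only on the types $(\omega(v);B_v)$.

Each such part is infinite with conditional probability at least some constant $\eta>0$. To see this, take a type $(a;B)$ that occurs, and take $b\in B$. For some $(a_0,b_0)\in C$ there is a $C$-ray from $a_0$ to $b_0$ with positive probability, and some unary polynomial maps $(a_0,b_0)$ to $(a,b)$. With positive probability, the top of the tree realizes this polynomial and such a ray starts at its free input. This gives a $C$-ray from $a$ to $b$. As there are finitely many types, $\eta$ exists.

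Let $Z$ be the number of infinite paths from the root in $T_C$. The expectation of $\abs{T_C\cap L_n}$ is at most the sum of the entries of $m_C^n$, which is bounded. By Fatou's lemma, $Z<\infty$ a.s. Choose $z\geq1$ with $\P[Z=z]>0$. On the event $\{Z=z\}$, we have $\P[Z=z\mid\Ff_n]\to1$ by L\'evy's zero--one law. This conditional probability is at most $1-\eta^{z+1}$ when $\abs{T_C\cap L_n}>z$. So on $\{Z=z\}$, eventually $\abs{T_C\cap L_n}=z$. The conditional probability is then a function of $z$ types. It has finitely many possible values, and so it eventually equals $1$.

Fix $n$ and an outcome of $\Ff_n$, of positive probability, for which $\abs{T_C\cap L_n}=z$ and $\P[Z=z\mid\Ff_n]=1$. The numbers of infinite paths through these $z$ vertices are conditionally independent and have constant sum $z$, so each is constant. Each is positive with probability at least $\eta$, so each equals $1$. Let $v$ be one of these vertices, and put $\alpha=\omega(v)$ and $w=u_v$. Almost surely, the part of $T_C$ below $v$ consists of one infinite path and nothing else, since two vertices on one level would have a positive chance of producing two paths. If $F(x)=\alpha$, then with positive conditional probability the subtree at $v$ begins with the circuit $F$ and input colours $x$. The path passes through exactly one input of $F$, which is the stated property.

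For the last claim, let $\Cc$ consist of the types $(a;B)$ such that, for every circuit $F$ and every $x$ with $F(x)=a$, changing some single input gives an output in $B$. We have just shown that $(\alpha;\{b\colon w(b)\ne w(\alpha)\})\in\Cc$. Let $(a;B)\in\Cc$ and $A_r(x)=a$, and put $B_i=\{d\colon A_r(x^{i\to d})\in B\}$. If no $(x_i;B_i)$ belonged to $\Cc$, then for each $i$ there would be a coloured circuit with output $x_i$ in which no single change gives an output in $B_i$. (If $B_i$ is empty, a single input will do.) Joining these circuits under a vertex labelled $r$ would contradict $(a;B)\in\Cc$. So $\Cc$ is immortal.
\end{proof}

Lemma~\ref{lem:one} restricts switches in the direction of $C$. For a closed class, we can deduce a restriction on switches in the opposite direction.

\begin{lemma}\label{lem:fork}
In the setting of Lemma~\ref{lem:one}, suppose that $C$ is closed. Then there are no binary polynomial $P$ and pairs $(c_1,d_1),(c_2,d_2)\in C$ with
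\[
  P(c_1,d_2)=P(d_1,c_2)\ne P(d_1,d_2).
\]
\end{lemma}
\begin{proof}
A \emph{$C$-switch} changes one input of a circuit from $c$ to $d$, where $(c,d)\in C$. Since $C$ is closed, if a $C$-switch changes the output of a circuit, then the old and new outputs form a pair in $C$. Call an input of $F$ \emph{active} at $x$ if some $C$-switch there changes the value of $w\circ F$. Lemma~\ref{lem:one} says:
\begin{enumerate}[(A)]
\item if $F(x)=\alpha$, then exactly one input is active at $x$.
\end{enumerate}
Taking $F$ to be a single input, we find $\beta$ with $(\alpha,\beta)\in C$ and $w(\beta)\ne w(\alpha)$. Next we claim:
\begin{enumerate}[(A),start=2]
\item for any $F$ and $x$, $C$-switches at two different inputs cannot produce the same output, unless that output is $F(x)$.
\end{enumerate}
Otherwise the old and new outputs form a pair in $C$, which some unary polynomial $u$ maps to $(\alpha,\beta)$. The circuit for $u\circ F$ then violates (A).

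Suppose that $P$ exists. Among the unary polynomials that separate at least one pair of $C$, let $e$ have a range of the smallest size. Choose $(c,d)\in C$ with $e(c)\ne e(d)$, so that $(e(c),e(d))\in C$. For $i=1,2$, choose a unary polynomial $u_i$ mapping this pair to $(c_i,d_i)$. The pair $(P(c_1,d_2),P(d_1,d_2))$ also lies in $C$, and we choose $u_0$ mapping it to $(\alpha,\beta)$. The binary polynomial
\[
  H(x,y)=u_0\bigl(P(u_1(e(x)),u_2(e(y)))\bigr)
\]
satisfies $H(c,d)=H(d,c)=\alpha$ and $H(d,d)=\beta$. Applying (B) at $(c,c)$ shows that $H(c,c)=\alpha$. Applying (B) at $(d,d)$ shows that $(d,c)\notin C$. Since the reversal of $C$ is a class, it follows that
\begin{equation}\label{eq:antisym}
  \text{no pair lies in $C$ together with its reversal.}
\end{equation}

The unary polynomial $x\mapsto H(x,c)$ factors through $e$ and takes the same value at $c$ and $d$. Its range is therefore smaller than that of $e$, and so it separates no pair of $C$. The same is true of $y\mapsto H(c,y)$.

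Write $H(x,y)=F(x,y,z)$, where $F$ is a circuit and $z$ lists the fixed colours of its other inputs. By (A), some input is active at $(c,c,z)$, and we have just seen that it is not one of the first two. So a $C$-switch at a third input turns $z$ into some $z'$ with
\[
  \gamma:=w(F(c,c,z'))\ne w(\alpha),\qquad\text{and hence}\qquad (w(\alpha),\gamma)\in C .
\]
Now consider $(c,d,z)$, where $F$ also has output $\alpha$. The first input is active there, because $H(d,d)=\beta$. By (A), the third input is not, so $w(F(c,d,z'))=w(\alpha)$. But then the $C$-switch from $(c,c,z')$ to $(c,d,z')$ changes $w\circ F$ from $\gamma$ to $w(\alpha)$. Thus $(\gamma,w(\alpha))\in C$, contradicting \eqref{eq:antisym}.
\end{proof}

\begin{prop}\label{prop:infinite}
If $\nu$ is interpretable, then $\Tpiv$ is almost surely finite.
\end{prop}
\begin{proof}
Suppose not. All quotients are interpretable. Passing to one with as few colours as possible whose pivot tree is infinite with positive probability, we may assume that every proper quotient has an almost surely finite pivot tree. By Proposition~\ref{prop:super}, $\rho\le1$. By Lemma~\ref{lem:rays}(b), there is a class $C$ with $\rho(C)=1$ for which $C$-rays have positive probability.

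We claim that $C$ is closed. Let $\theta$ be a minimal congruence. A ray from $a$ to $b$ with $(a,b)\notin\theta$ consists of vertices that are pivotal for the quotient by $\theta$, so almost surely there is no such ray. Hence $C$ meets $\theta^\circ$, and so $C\subseteq\theta^\circ$. The column sums of $m_C^n$ do not tend to zero, so case (b) of Lemma~\ref{lem:harmonic} holds. Let $g$ be a positive right eigenvector of $m_C$ with eigenvalue $1$. By \eqref{eq:harmonic},
\[
  \sum_{q\in C}\delta(q)g(q)
  =\sum_{p\in C}\delta(p)g(p)+\sum_{p\in\theta^\circ\setminus C}\delta(p)\sum_{q\in C}m(p,q)g(q).
\]
Since $\delta>0$ on $\theta^\circ$, we get $m(p,q)=0$ for all $q\in C$ and $p\notin C$. This proves the claim, and Lemma~\ref{lem:fork} applies.

Choose $(a,b)\in C$ such that the event $E$ that there is a $C$-ray from $a$ to $b$ has positive probability. Fix $T|_n$, and let $\mathcal X$ be the set of colourings $x$ of $L_n$ such that $F_n(x)=a$ and some $C$-switch changes the output to $b$. On $E$, the colouring of $L_n$ lies in $\mathcal X$. Choose one such switch for each $x\in\mathcal X$, giving a map from $\mathcal X$ to $F_n^{-1}(b)$.

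By Lemma~\ref{lem:fork}, all preimages of a colouring $y$ differ from $y$ at the same vertex. So $y$ has at most $\abs\Sigma$ preimages, each with probability at most $1/\min_\sigma\nu(\sigma)$ times that of $y$. With $K=\abs\Sigma/\min_\sigma\nu(\sigma)$, we obtain
\[
  \P[E\mid T|_n]\le K\,\P[\omega(R)=b\mid T|_n].
\]
Letting $n\to\infty$ gives $\P[E\mid T]\le K\pi_R(b)$. Clearly also $\P[E\mid T]\le\pi_R(a)$. Since $\nu$ is interpretable, almost surely one of $\pi_R(a)$ and $\pi_R(b)$ is zero. Thus $\P[E]=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:infinite} shows that (i) implies (ii). If (ii) holds, then $\rho\le1$ by Lemma~\ref{lem:rays}(c), and (i) follows from Proposition~\ref{prop:finite}(a).

If (i) holds, then $\rho\le1$ by Proposition~\ref{prop:super}, and $\E[f(\omega(R))\mid T]=f(\omega(R))$ for every $f$. This gives (iv), since $\nu$ has full support. The converse is Proposition~\ref{prop:finite}(b).

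Suppose that $(a;B)$ belongs to an immortal family. On the event $\omega(R)=a$, the definition produces an infinite path along which the types $(\omega(v);u_v^{-1}(B))$ stay in the family, and the vertices of this path are pivotal. Together with Lemma~\ref{lem:rays}(c), this shows that (ii) implies (iii). Conversely, if $\rho\le1$ and (ii) fails, then Lemmas~\ref{lem:rays}(b) and~\ref{lem:one} give an immortal family.
\end{proof}

\section{Applications of the main result}\label{sec:apps}

\subsection{Conditioning on the tree}
We deduce Theorem~\ref{thm:quenched} by applying Theorem~\ref{thm:main} to two auxiliary automata. Both arise in the following way. Suppose that $Y_v$ is a fixed function of the coloured subtree at $v$, taking finitely many values, and that $Y_v$ is almost surely determined by the label of $v$ and the values of $Y$ at its children. Then $(T,Y)$ is the random state tree of an automaton whose colours are the values that $Y_R$ takes with positive probability.

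\begin{proof}[Proof of Theorem~\ref{thm:quenched}]
We first show that
\begin{equation}\label{eq:inside}
  \text{almost surely, every switching ray from $\omega(R)$ to $b$ has $b\in S_R$.}
\end{equation}
By \eqref{eq:supports}, the sets $S_v$ form a random state tree. It is interpretable, so its pivot tree is almost surely finite. Suppose that $(v_n,b_n)_{n\ge0}$ is a switching ray for $\omega$ with $b_0\notin S_R$. Since $\nu(b_n)>0$, some colour of the set automaton contains $b_n$. Switch $S_{v_n}$ to that set. Every other vertex $v\in L_n$ has $\omega(v)\in S_v$, so the new set at the root contains $b_0$ and differs from $S_R$. Thus every $v_n$ is pivotal for the set automaton, which has probability zero. This proves \eqref{eq:inside}, and it follows that every edge of $G(T)$ lies in $S_R$.

It remains to prove that $S_R$ is connected. Let $G_v$ be the directed graph on $S_v$ with an arc $(a,b)$ whenever, given $T$, the subtree at $v$ has a switching ray from $a$ to $b$ with positive probability. Let $v$ have children $v_1,\ldots,v_k$. By conditional independence, a pair $(a,b)$ is an arc of $G_v$ if and only if
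\[
  a=A_v(x)\quad\text{and}\quad b=A_v(x^{i\to d})
\]
for some $x\in\prod_jS_{v_j}$, some $i$, and some arc $(x_i,d)$ of $G_{v_i}$. So $G_v$ is determined by $A_v$ and the graphs $G_{v_i}$. Moreover, when one argument of $A_v$ moves along an arc, the output stays fixed or moves along an arc. Hence $A_v$ maps any product of components of the $G_{v_i}$ into a single component of $G_v$, where components are taken ignoring directions. Let $K_v$ be the component of $\omega(v)$ in $G_v$. We have shown that $Y_v=(G_v,K_v)$ defines a random state tree.

Suppose that $Y$ is rogue. By Theorem~\ref{thm:main}, with positive probability it has a switching ray $(v_n,Y'_n)_{n\geq0}$. By \eqref{eq:inside}, applied to $Y$ in each subtree, $Y_n'$ lies in the support of the conditional law of $Y_{v_n}$ given $T$. Since $G_{v_n}$ is a function of $T$, this means that $Y'_n=(G_{v_n},K'_n)$ for a component $K_n'\ne K_{v_n}$. Switching $\omega$ at $v_n$ to a colour in $K'_n$ then gives the root a colour in $K'_0$. By Lemma~\ref{lem:rays}(a), $\omega$ has a switching ray from $\omega(R)$ to some $b\in K'_0$. But almost surely, any event from a fixed finite list that occurs has positive conditional probability given $T$. So $(\omega(R),b)$ is an arc of $G_R$ joining $K_R$ to $K_0'$, which is impossible.

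Thus $K_R$ is a function of $T$. Every colour of $S_R$ has positive conditional probability, so $K_R=S_R$, as required.

For the last statement, $\1_U\circ u_v$ is nonconstant for infinitely many $v$ exactly when there is a switching ray from $U$ to its complement or the reverse, by Lemma~\ref{lem:rays}(a). This has positive conditional probability exactly when an edge of $G(T)$ joins $U$ to its complement. By what we have proved, that happens exactly when $S_R$ meets both.
\end{proof}

\subsection{Critical automata}
We return to the example from the introduction.

\begin{example}[A critical rogue fixed point]\label{ex:nine}
Let the labels be uniform on $\{2,3,4\}$. We treat two versions at once: in the first, label $h$ has arity $h$, and in the second, every label has arity $2$. Let $\Sigma=\{2,3,4\}\times\{-1,0,1\}$, and call the two coordinates of a colour its \emph{index} and its \emph{sign}. A child is \emph{solitary} if no sibling has the same index. The index of a vertex is its label. Its sign is that of the solitary child of smallest index among those with nonzero sign, and is $0$ if there is no such child. These rules are symmetric. The first version belongs to the deterministic case, and the second to the setting of \cite{Warren}.

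Let $\theta$ be the congruence that identifies $(h,1)$ with $(h,-1)$ for each $h$. A vertex with $k$ children has on average $k(2/3)^{k-1}$ solitary children, which is $4/3$, $4/3$, and $32/27$ for $k=2,3,4$. The lines of solitary descendants thus form a multitype Galton--Watson process whose mean matrix is positive with row sums greater than $1$. From label $h$, it survives with some probability $s_h\in(0,1)$. Recording the label of each vertex, and whether it starts an infinite line of solitary descendants, gives a colouring that obeys the quotient automaton and is a function of the tree. By symmetry of the signs,
\[
  \nu(h,0)=\frac{1-s_h}3,\qquad\nu(h,1)=\nu(h,-1)=\frac{s_h}6
\]
is a fixed point with full support, and its quotient by $\theta$ is interpretable.

The same symmetry shows that the sign of the root has conditional mean zero given $T|_n$ for every $n$, and hence given $T$. So $\nu$ is rogue, and the sign is a function $f$ of the kind excluded in Theorem~\ref{thm:main}(iv).

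We claim that $\rho=1$. If $p\notin\theta^\circ$, then $m^n(p,p)$ is at most the corresponding entry for the quotient, which is at most $1$ by Theorem~\ref{thm:main}. Now let $p=(a,b)\in\theta^\circ$. Reversing the sign of a vertex affects the root only if that vertex lies on the single path along which the root's sign is copied. By Lemma~\ref{lem:powers}, $\nu(a)m^n(p,p)\le\P[\omega(R)=a]=\nu(a)$. Thus $\rho\le1$. That path is infinite and pivotal when the root has nonzero sign, so $\rho\ge1$ by Lemma~\ref{lem:rays}(b).
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:rho}]
The first statement follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:rays}(b). With two colours, the two off-diagonal entries of $m$ are equal, so $m$ is finite when $\rho\le1$. In the deterministic case, a critical two-colour pivot tree is almost surely finite by \cite[Proposition~2.6(d)]{JPS}, which assumes no moment condition. This gives the second statement. The third is Example~\ref{ex:nine}.
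\end{proof}

It is left open in \cite[Remark~3.6]{JPS} whether a critical pivot tree can have unbounded expected level sizes. It can, so the bound needed there is not automatic.

\begin{example}[Linear growth at criticality]
Let $\Sigma=(\mathbb Z/2\mathbb Z)^2$, and give a vertex one, two, or three children with probabilities $\frac16$, $\frac12$, and $\frac13$. If its children have colours $(a_i,b_i)$, its own colour is, respectively,
\[
  (1,a_1),\qquad(a_1+a_2,0),\qquad(0,b_1+b_2+b_3).
\]
A fixed point exists by Brouwer's theorem. Under it, the first coordinate is $1$ with a probability $x$ satisfying $x=\frac16+x(1-x)$. So $0<x<1$, and the rules then show that the fixed point has full support.

A vertex at level $n\ge1$ is pivotal exactly when the numbers of children of its ancestors, read from the root, are all $3$, or are all $2$, or form a word $3\cdots3\,1\,2\cdots2$ in which either run may be empty. Hence $\E\abs{\Tpiv\cap L_n}=2+n/6$ and $\rho=1$. The pivot tree is a critical single-type Galton--Watson tree with other such trees attached. It is almost surely finite, and the fixed point is interpretable.
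\end{example}

\subsection{Infinitely many colours}
The definitions of interpretability and of the pivot tree make sense for countable $\Sigma$, but then neither of conditions (i) and (ii) implies the other.

\begin{example}[Interpretable, with infinite pivot tree]
Let $\Sigma=\{0,1,2,\ldots\}$. Each vertex has one child and applies $x\mapsto x+1$ with probability $\frac13$ and $x\mapsto\max(x-1,0)$ otherwise. Then $\nu(x)=2^{-x-1}$ is a fixed point. As in Loynes's construction of a stationary queue \cite{Loynes}, the root colour is almost surely the maximum of the random walk whose steps $\pm1$ are read off the tree from the root. So $\nu$ is interpretable. Every vertex is pivotal, since it can be switched to an arbitrarily large colour.
\end{example}

\begin{example}[Rogue, with finite pivot tree]
Let the colours and the labels both be $\{1,2,\ldots\}\times\{-1,1\}$, with $\mu(j,s)=\nu(j,s)=2^{-j-1}$. We again call the coordinates index and sign. A vertex labelled $(j,s)$ has $k_j$ children and receives index $j$. Its \emph{voters} are its children of index $j+1$. Its sign is the majority sign of its voters, with ties decided by the first voter, and is $s$ if it has no voters. By symmetry, $\nu$ is a fixed point.

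Call the vote \emph{close} if the signs of the voters sum to at most $2$ in absolute value. The probability $\eta_j$ of a close vote at index $j$ tends to $0$ as $k_j\to\infty$. So we can choose the arities successively with $k_1\cdots k_{j-1}\eta_j\le4^{-j}$. Call a vertex \emph{linked} if the path to it from the root always passes from a vertex to one of its voters. If the root has index $j$, then the probability that some linked vertex at level $n$ has a close vote is at most $k_j\cdots k_{j+n-1}\eta_{j+n}\le4^{-j-n}$.

A switch never alters the index of an ancestor. The parent of a pivotal vertex must therefore be linked and have a close vote. Hence $\Tpiv$ is almost surely finite.

On the other hand, $\sum_n4^{-j-n}<1$, so with positive probability every linked vertex has a voter. This event is determined by $T$. On it, the sign of the root is an odd function of the signs at level $n$, for every $n$. Those signs are independent and uniform given $T|_n$ and the indices at level $n$. Letting $n\to\infty$, we see that on this event the sign of the root is uniform given $T$. So $\nu$ is rogue.
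\end{example}

\section{Further questions}\label{sec:open}

In the deterministic case, a critical fixed point is interpretable when there are two colours and can be rogue when there are nine. We do not know the smallest number of colours for which a critical rogue fixed point exists.

Our trees are locally finite, whereas the framework of \cite{AB} allows infinitely many children. Does Theorem~\ref{thm:main} extend to that setting, with (ii) replaced by the absence of switching rays?

Finally, the last two examples show that any extension to infinitely many colours needs either further hypotheses or a different criterion. It would be interesting to find a recurrence or compactness condition on the pair matrix under which the pivot tree still decides interpretability.

\end{document}
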